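# Convergence rates for the surface tension of ferromagnetic energies on random point sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alicandro, Cicalese and Ruf proved that ferromagnetic energies on stationary stochastic lattices Γ-converge to an anisotropic perimeter. We make their theorem quantitative in every dimension $d\ge2$ and every direction, under a mixing assumption that covers perturbed lattices and random parking. For sufficiently decaying interactions, the cell formula on a cube of side $t$ converges at rate $t^{-(d-1)/d}$, and Γ-convergence holds at rate $\varepsilon^{(d-1)/(2d-1)}$, up to logarithms. We also drop the deterministic bounds on holes and clusters, so the results cover Poisson point sets in all dimensions.

## 1. Results

### The model

Let $X\subset\mathbb R^d$ be a random locally finite set. For $x,y\in X$, put $c(x,y)=c_{nn}(y-x)$ if their Voronoi cells share a facet, and $c(x,y)=c_{lr}(y-x)$ otherwise. The coefficients are Borel and satisfy
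$$0<c_0\le c_{nn}\le 1/c_0,\qquad 0\le c_{lr}(x)\le J_{lr}(|x|),$$
with $J_{lr}:[0,\infty)\to[0,\infty)$ nonincreasing. Set
$$F(u,A)=\sum_{x,y\in X\cap A}c(x,y)|u(x)-u(y)|.$$
Our spins take the values $0,1$. Using $\pm1$, as in [ACR], doubles all energies.

For a unit vector $\nu$, let $\chi_\nu=1_{\{\nu\cdot x\ge0\}}$. Let $A$ be an open cube of side $t$, centred at $0$, with a face normal to $\nu$. The cell problem of [ACR] is
$$\mu(A,\nu,l)=\min\{F(u,A):\ u:X\to\{0,1\},\ u(x)=\chi_\nu(x)\text{ if }\operatorname{dist}(x,A^c)\le l\}.$$

For a bounded Lipschitz domain $\Omega$, put $F_\varepsilon(u)=\varepsilon^{d-1}F(u,\Omega/\varepsilon)$. Let $\tilde u$ be the extension of $u$ that is constant on Voronoi cells, and let $u_\varepsilon=\tilde u(\cdot/\varepsilon)$.

### Previous results

Call $X$ *admissible* if its minimal distance is bounded below, and its covering radius above, by positive deterministic constants. Theorem 5.5 of [ACR] assumes that $X$ is stationary and admissible and that $\int J_{lr}(|x|)|x|\,dx<\infty$. It states that, almost surely, $t^{1-d}\mu\to\phi(\nu)$ when $l\to\infty$ and $l/t\to0$, and that $F_\varepsilon$ Γ-converges to
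$$F_0(w)=\int_{S(w)\cap\Omega}\phi(\nu_w)\,d\mathcal H^{d-1},\qquad w\in BV(\Omega;\{0,1\}).$$
The best later results known to me are the following.

* Qualitative homogenization was extended to thin films, free-discontinuity problems and partitions [BCR, CDSZ, BR2]. Braides and Piatnitski [BP] treated Poisson sets in the plane.
* For i.i.d. weights on $\mathbb Z^d$, $\phi$ is the flow constant. Its existence, and concentration estimates for minimal cuts, are known [Zh, RT1, RT2].
* On $\mathbb Z^2$, cuts are dual paths, and Alexander's method [Al] bounds the bias $\mathbb E\mu-t\phi$. This was refined to $O(\sqrt{t\log t})$ in [DK, Te].
* Bach and Ruf [BR1] estimated the fluctuations of the cell formula in all dimensions. They left the bias open, and noted that Alexander's method does not adapt well to interfaces except when $d=2$. The quantitative theory of [AS] needs uniform convexity and does not apply.

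### Assumptions

**(A1)** For some $q>0$, $\int J_{lr}(|x|)|x|^{1+q}dx<\infty$. We put
$$\beta=\min\{q,(d-1)/d\}.$$

Let $\omega=(\omega_i)_{i\in\mathbb Z^d}$ be i.i.d. with values in a standard Borel space, and let $\|\cdot\|$ be the sup norm. Call a $\mathbb Z^d$-equivariant locally finite random set *$r$-local* if its intersection with $I=[0,1)^d$ is a measurable function of $(\omega_i)_{\|i\|\le r}$.

**(A2)** $X$ is an equivariant measurable function of $\omega$. There are $C,\vartheta>0$ and, for each integer $r\ge1$, an $r$-local set $X^r$ such that
$$\mathbb P(X\cap I\ne X^r\cap I)+\mathbb P(\#(X\cap I)>r)+\mathbb P(X\cap rI=\emptyset)\le Ce^{-r^\vartheta}.$$

Assumption (A2) holds with $X^r=X$, for large $r$, for the i.i.d. perturbed lattices of [ACR, §6.1] and for the Poisson process.

It also holds for the random parking process of [ACR, §6.2]. By [SPY, §3], the points accepted in $I$ are unaffected by changes to the arrivals outside a random ball whose radius has an exponential tail. One therefore defines $X^r\cap I$ using only the arrivals in $[-r,r+1)^d$.

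By the *uniform case* we mean either that $X$ is admissible and $r$-local for some $r$, or that $X=\mathbb Z^d$ carries i.i.d. nearest-neighbour weights in $[c_0,1/c_0]$. Both theorems below also hold for this last model.

### New results

**Theorem 1 (cell formula).** Assume (A1) and (A2). There are a deterministic norm $\phi$ and an exponent $\kappa$ with the following property. For every $N$ there are a constant $C$ and a random $T_*\ge3$, with $\mathbb P(T_*>T)\le CT^{-N}$, such that
$$\big|t^{1-d}\mu(A,\nu,l)-\phi(\nu)\big|\le C(\log t)^\kappa\big(t^{-\beta}+l/t+l^{-q}\big)\tag{1}$$
simultaneously for all $t\ge T_*$, all $\nu$ and $A$, and all $1\le l\le t$.

In the uniform case, the right side can be replaced by $C(t^{-\beta}(\log t)^{1/d}+l/t+l^{-q})$. If the interactions also have bounded range, the term $l^{-q}$ can be omitted for $l$ above a constant $l_0$.

For $q\ge d-1$ and $l=t^{1/d}$, the rate is $t^{-(d-1)/d}$ up to logarithms. In the uniform case $\mu\le Ct^{d-1}$, so for bounded range and fixed $l\ge l_0$ we obtain, uniformly in $\nu$,
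$$\mathbb E\mu=\phi(\nu)t^{d-1}+O\big(t^{d-2}(t\log t)^{1/d}\big).\tag{2}$$
For $d=2$ this recovers $\sqrt{t\log t}$. For $d\ge3$, I know of no earlier rate valid in all directions, even for i.i.d. weights.

**Theorem 2 (quantitative Γ-convergence).** Under the same assumptions, allow $C$ and $T_*$ to depend also on $\Omega$, and put
$$\rho_\varepsilon=C\varepsilon^{\beta/(1+\beta)}|\log\varepsilon|^\kappa.$$
For all $\varepsilon\le1/T_*$ and all $\lambda\ge1$:

(a) For every $u:X\to\{0,1\}$ there is $w\in BV(\Omega;\{0,1\})$ with
$$F_0(w)+\lambda\|u_\varepsilon-w\|_{L^1(\Omega)}\le F_\varepsilon(u)+\lambda\rho_\varepsilon(1+F_\varepsilon(u)).$$

(b) For every $w\in BV(\Omega;\{0,1\})$ there is $u:X\to\{0,1\}$ with
$$F_\varepsilon(u)+\lambda\|u_\varepsilon-w\|_{L^1(\Omega)}\le F_0(w)+\lambda\rho_\varepsilon(1+F_0(w)).$$

Taking $\lambda=\rho_\varepsilon^{-1/2}$ gives almost sure compactness and Γ-convergence in $L^1(\Omega)$. For Poisson sets this extends the planar homogenization result of [BP] to all dimensions. Applying the theorem to minimizers gives, for every $\lambda$-Lipschitz $G\ge0$ on $L^1(\Omega)$,
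$$|\min(F_\varepsilon+G)-\min(F_0+G)|\le\lambda\rho_\varepsilon(1+G(0)).$$

**Scope.** Our assumptions are weaker than those of [ACR] on geometry, but stronger on mixing and decay. Ergodicity alone gives no rate, as the following random-bond example shows. On $\mathbb Z^d$, give the bond $(z,z+e_d)$ weight $a_{z_d}$ and all other bonds weight $1$, where the $a_j\in[1,2]$ are i.i.d. with essential infimum $1$. Then $\phi(e_d)=2$, while $\mu\ge2(t-1)^{d-1}\min_{|j|\le t}a_j$, and this minimum can tend to $1$ arbitrarily slowly. I do not claim that the exponents in Theorems 1 and 2 are optimal.

**Method.** As in [CT], the coarea formula turns the spin problem into a convex one. The *expected* minimum in a cube is then a convex function of the boundary data. We show that the actual minimum is close to this function for all boundary data at once. This step uses a counting argument in the spirit of skeleton counting in first-passage percolation [Al].

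We then cut a large minimizer with affine boundary data along all translates of a smaller cube. The resulting boundary data average exactly to an affine function, so Jensen's inequality bounds the bias.

## 2. A convex local problem

Fix $J:\mathbb Z^d\to[0,\infty)$ with $\sum_kJ(k)(1+\|k\|)^{1+q}<\infty$. Write $V_z=X\cap(z+I)$ for the *cell* at $z$. Distances between lattice sites are in the sup norm, and "dist" is Euclidean.

For an integer $L\ge1$, an *$L$-model* is a point set $X$ with weights $c\ge0$, depending equivariantly and measurably on $\omega$, such that for every $\omega$:

* **(M1)** Each $V_z$ is finite and nonempty, and $\sum_{x\in V_z,\,y\in V_{z'}}c(x,y)\le LJ(z'-z)$.
* **(M2)** Any two points of $V_z\cup V_{z+e_i}$ are joined by a chain whose steps have weight at least $1/L$ and whose points lie in cells within distance $L$ of $z$.
* **(M3)** $V_z$, $V_{z'}$ and the weights between them depend only on the $\omega_i$ with $i$ within distance $L$ of $\{z,z'\}$.

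Sections 2–6 concern $L$-models. Constants $C$ may depend on $d,q,J,N,\Omega$, but not on $L$. The letter $K$ denotes a constant of the form $CL^{\kappa_0}$, with $\kappa_0$ depending only on $d,q$. Both may change from line to line.

### Notation

A *bond* is a pair $b=(z,z+e_i)$, with *base* $z$. For $B\subset\mathbb Z^d$, we write $b\in B$ if its base is in $B$. For $u:X\to\mathbb R$, put
$$V_b=V_z\cup V_{z+e_i},\qquad o_b(u)=\max_{V_b}u-\min_{V_b}u,\qquad \operatorname{Osc}(u,B)=\sum_{b\in B}o_b(u).$$
Let $\bar u(z)$ be the value of $u$ at the lexicographically first point of $V_z$. A function $g$ on $\mathbb Z^d$ is also regarded as a function on $X$ that is constant on cells. Write $\nabla g(z)=(g(z+e_i)-g(z))_{i\le d}$ and $\ell_\xi(z)=\xi\cdot z$.

For an ordered pair of sites $p=(z,z')$, put
$$J_p=J(z'-z),\qquad E_p(u)=\sum_{x\in V_z,\,y\in V_{z'}}c(x,y)|u(x)-u(y)|.$$
Choose, covariantly under translations, a coordinatewise monotone lattice path $\gamma_p$ from $z$ to $z'$ within sup distance $1$ of the segment $[z,z']$. If $z=z'$, use the single bond $(z,z+e_1)$ instead.

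Put
$$\tau(s)=d\sum_{1+\|k\|\ge s}(1+\|k\|)J(k)\le C(1+s)^{-q}.$$
By (M1), and by counting the translates of a path that contain a given bond,
$$E_p(u)\le LJ_p\sum_{b\in\gamma_p}o_b(u),\qquad \sum_{p:\ b\in\gamma_p,\ \operatorname{diam}\gamma_p\ge s}J_p\le\tau(s).\tag{3}$$
Here $b\in\gamma_p$ means that the path uses $b$. By (M2), for $b$ based at $z$,
$$o_b(u)\le L\sum_{p:\ \gamma_p\subset z+[-2L,2L]^d}E_p(u).\tag{4}$$

### The local energy

For finite $B\subset\mathbb Z^d$, let $B^\circ=\{z\in B:z-e_i\in B\text{ for all }i\}$. Every bond with an endpoint in $B^\circ$ belongs to $B$. Let $d_B(b)$ be the distance from the base of $b$ to $\mathbb Z^d\setminus B^\circ$. Define
$$\pi_B(b)=1_{\{d_B(b)\le2L\}}+L\sum_{p:\ b\in\gamma_p,\ \gamma_p\not\subset B^\circ}J_p,$$
$$H_B(u)=\sum_{p:\ \gamma_p\subset B^\circ}E_p(u)+\sum_{b\in B}\pi_B(b)o_b(u).$$
The second sum pays for interactions that leave $B^\circ$. From (3) and (4),
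$$\pi_B(b)\le1_{\{d_B(b)\le2L\}}+L\tau(d_B(b))\le K(1+d_B(b))^{-\beta},\tag{5}$$
$$K^{-1}\operatorname{Osc}(u,B)\le H_B(u)\le K\operatorname{Osc}(u,B).\tag{6}$$

If $A$ is bounded and convex, let $A^+$ be the set of sites within sup distance $2$ of $A$. The path between two cells meeting $A$ lies in $A^+$. Applying (3) to those paths not contained in $B^\circ$ gives
$$F(u,A)\le H_B(u)+K\operatorname{Osc}(u,A^+\setminus B).\tag{7}$$

For $g:\mathbb Z^d\to\mathbb R$, define
$$m_B(g)=\min\{H_B(u):\ u=g\text{ on }V_z\text{ for all }z\notin B^\circ\},\qquad M_B(g)=\mathbb E\,m_B(g).$$
By truncation, the minimum is attained by a function whose free values lie between the extreme values of $g$ at the endpoints of bonds of $B$. Both $m_B$ and $M_B$ are seminorms vanishing on constants.

The functional $M_B$ is deterministic. When we evaluate it at data depending on $\omega$, no expectation is taken over those data.

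We have
$$m_B(\bar u)\le H_B(u),\qquad m_B(g)=\int_{\mathbb R}m_B(1_{\{g>s\}})\,ds.\tag{8}$$
For the inequality, replace $u$ by $\bar u(z)$ on each cell outside $B^\circ$. This increases no term of $H_B$. In the identity, "$\ge$" follows from $H_B(u)=\int H_B(1_{\{u>s\}})\,ds$, and "$\le$" from sublinearity. The same argument shows that $\{0,1\}$-valued data admit a $\{0,1\}$-valued minimizer.

**Lemma 3 (superposition).** Suppose $\nabla f=\sum_j1_{B_j}\nabla g_j$ on $B$, with finitely many terms. Let $u_j$ be a minimizer for $m_{B_j}(g_j)$, and put $u=f+\sum_j(u_j-g_j)$. Then
$$\sum_{\gamma_p\subset B^\circ}E_p(u)\le\sum_jm_{B_j}(g_j).$$
If all $B_j\subset B$, then also $m_B(f)\le\sum_jm_{B_j}(g_j)$.

*Proof.* If $b\notin B_j$, then $u_j=g_j$ on $V_b$. Hence, for $b\in B$,
$$u=\sum_{j:\ b\in B_j}u_j+\text{constant}\quad\text{on }V_b.$$
Let $p=(z,z')$ with $\gamma_p\subset B^\circ$, and let $b_1,\dots,b_n$ be the bonds of $\gamma_p$. Given $x\in V_z$ and $y\in V_{z'}$, choose points $x=x_0,\dots,x_n=y$ with $x_{k-1},x_k\in V_{b_k}$. Then
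$$u(y)-u(x)=\sum_j\ \sum_{k:\ b_k\in B_j}\big(u_j(x_k)-u_j(x_{k-1})\big).$$
The inner sum telescopes when $\gamma_p\subset B_j^\circ$. Therefore
$$E_p(u)\le\sum_{j:\ \gamma_p\subset B_j^\circ}E_p(u_j)+\sum_{j:\ \gamma_p\not\subset B_j^\circ}LJ_p\sum_{b\in\gamma_p,\ b\in B_j}o_b(u_j).$$
Summing over $p$ proves the first claim.

If all $B_j\subset B$, then $u$ is a competitor for $m_B(f)$. Add the penalty terms, using $o_b(u)\le\sum_{j:\,b\in B_j}o_b(u_j)$. The total coefficient of $o_b(u_j)$ is
$$\pi_B(b)+L\sum_{p:\ b\in\gamma_p,\ \gamma_p\subset B^\circ,\ \gamma_p\not\subset B_j^\circ}J_p\le\pi_{B_j}(b).\qquad\square$$

For an integer $t\ge1$, let $Q_t=\{0,\dots,t-1\}^d$ and $\phi_t(\xi)=t^{-d}M_{Q_t}(\ell_\xi)$.

**Lemma 4.** The limit $\phi=\lim_t\phi_t$ exists and is a norm, with $|\xi|/K\le\phi(\xi)\le\phi_t(\xi)\le K|\xi|$. For all finite $B$ and all $g$,
$$\phi\Big(\sum_{z\in B}\nabla g(z)\Big)\le M_B(g).\tag{9}$$

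*Proof.* Put $\xi=\sum_B\nabla g$. Then $\sum_{y\in\mathbb Z^d}1_{y+B}\nabla g(\cdot-y)=\xi$ everywhere. Apply Lemma 3 in $Q_n$ with the sets $(y+B)\cap Q_n$. At most $n^d$ translates of $B$ lie inside $Q_n$. The other $O(n^{d-1})$ translates meeting $Q_n$ each cost at most $K\operatorname{Osc}(g,B)$. Taking expectations gives $\limsup_n\phi_n(\xi)\le M_B(g)$.

The choice $B=Q_t$, $g=t^{-d}\ell_\xi$ shows that $\phi_n\to\inf_t\phi_t$, and (9) follows. The bounds follow from (6), since every competitor for $m_{Q_t}(\ell_\xi)$ satisfies $\sum_{Q_t}\nabla\bar u=t^d\xi$. $\square$

## 3. Concentration for all boundary data at once

We use Talagrand's convex distance inequality [Ta, Theorem 4.1.1] in the following form. Let $\mathcal A,\mathcal A'$ be events in a finite product of probability spaces. Suppose that for each $\omega\in\mathcal A$ there is a Euclidean unit vector $\alpha\ge0$ with $\sum_i\alpha_i1_{\{\omega_i\ne\omega_i'\}}\ge s$ for all $\omega'\in\mathcal A'$. Then $\mathbb P(\mathcal A)\mathbb P(\mathcal A')\le e^{-s^2/4}$.

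**Lemma 5.** For finite $B$, fixed $g:\mathbb Z^d\to\{0,1\}$ and $s\ge1$,
$$\mathbb P\Big(\big|\sqrt{m_B(g)}-\sqrt{M_B(g)}\big|^2>Ks\Big)\le4e^{-s}.$$

*Proof.* The variable $Z=\sqrt{m_B(g)}$ depends on finitely many coordinates. Fix $\omega$ and a $\{0,1\}$-valued minimizer $u$. Let $\alpha_i$ be the sum of $LJ_p$ over the pairs $p=(z,z')$ such that $\gamma_p\subset B^\circ$, $u$ is nonconstant on $V_z\cup V_{z'}$, and $i$ is within distance $L$ of $\{z,z'\}$. By (3) and (6),
$$\alpha_i\le K,\qquad\sum_i\alpha_i\le K\operatorname{Osc}(u,B)\le KZ(\omega)^2.$$
Hence $|\alpha|\le KZ(\omega)$.

Given $\omega'$, call a cell *changed* if it is within distance $L$ of a coordinate at which $\omega$ and $\omega'$ differ. In the environment $\omega'$, use the competitor equal to $u$ on unchanged cells and to $\bar u(z)$ on each changed cell $z$. No cell acquires a new value, so no oscillation increases. By (M1) and (M3),
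$$Z(\omega')^2\le Z(\omega)^2+\sum_i\alpha_i1_{\{\omega_i\ne\omega_i'\}}.$$

Suppose $Z(\omega)\le a<a'\le Z(\omega')$. Then the last sum is positive and at least $2Z(\omega)(a'-a)$. Talagrand's inequality gives
$$\mathbb P(Z\le a)\,\mathbb P(Z\ge a')\le e^{-(a'-a)^2/K}.$$
For a median $Z_0$, it follows that $\mathbb P(|Z-Z_0|\ge x)\le4e^{-x^2/K}$. Finally, $|\sqrt{\mathbb EZ^2}-Z_0|\le\|Z-Z_0\|_{L^2}\le K$. $\square$

Let $\partial Q_t=\{0,\dots,t\}^d\setminus\{1,\dots,t-1\}^d$. Let $\operatorname{TV}(g)$ be the sum of $|g(z)-g(z')|$ over bonds with both endpoints in $\partial Q_t$. Put
$$\delta(t)=t^{-\beta}(\log(2+t))^{1/d}.$$

**Proposition 6.** For each integer $t\ge2$, with probability at least $1-t^{-N}$, every $g:\mathbb Z^d\to\mathbb R$ satisfies
$$|m_{Q_t}(g)-M_{Q_t}(g)|\le K\delta(t)\big(m_{Q_t}(g)+t\operatorname{TV}(g)\big).\tag{10}$$

*Proof.* We drop the index $Q_t$. Since $m$, $M$ and $\operatorname{TV}$ all satisfy the coarea formula, it suffices to treat $\{0,1\}$-valued $g$. The seminorms $m$ and $M$ depend only on $g|_{\partial Q_t}$. By (6) and extension by zero, they are $K$-Lipschitz on $\ell^1(\partial Q_t)$.

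*Step 1: coarse-graining.* Put $a=\lceil(t\log t)^{1/d}\rceil\le t$. Partition $\{0,\dots,t\}$ into intervals having between $a$ and $2a$ points. Products of these intervals divide each face of $\partial Q_t$ into *tiles*.

Call two tiles adjacent if they are side by side in one face, or if they lie in different faces and share a $(d-2)$-dimensional side. The adjacency graph is connected and has bounded degree. A tile, or the union of two adjacent tiles after unfolding, is a $(d-1)$-dimensional lattice box $R$ with sides at most $4a$. The discrete $\ell^1$ Poincaré inequality gives
$$\min\big(\#(R\cap\{g=0\}),\ \#(R\cap\{g=1\})\big)\le Ca\operatorname{TV}(g;R),\tag{11}$$
where $\operatorname{TV}(g;R)$ counts only the bonds inside $R$.

Colour each tile by a majority value of $g$. Let $\hat g(z)$ be the colour of the first tile containing $z$, in a fixed ordering. Let $n$ be the number of adjacent pairs of tiles with different colours. The union of such a pair contains at least $a^{d-1}/2$ zeros and at least $a^{d-1}/2$ ones. Summing (11) over tiles, and then over such pairs, gives
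$$\|g-\hat g\|_{\ell^1(\partial Q_t)}\le Ca\operatorname{TV}(g),\qquad n\le Ca^{2-d}\operatorname{TV}(g).$$

*Step 2: union bound.* A colouring is determined by its discordant pairs and the colour of one tile. So at most $2(Ct^{d-1})^n$ colourings have a given $n$. Apply Lemma 5 with $s=C'n\log t$, where $C'$ is large, and sum over $n\ge1$. With probability at least $1-t^{-N}$, every colouring satisfies
$$\big|\sqrt{m(\hat g)}-\sqrt{M(\hat g)}\big|^2\le Kn\log t.$$
This also holds for $n=0$, since then $\hat g$ is constant.

*Step 3: conclusion.* By Young's inequality and $t\log t\le a^d$,
$$|m(\hat g)-M(\hat g)|\le\frac at\,m(\hat g)+K\frac ta\,n\log t\le\frac at\,m(\hat g)+Ka\operatorname{TV}(g).$$
Replacing $\hat g$ by $g$ costs at most $Ka\operatorname{TV}(g)$. Since $a/t\le2\delta(t)$, this proves (10). $\square$

Call $y+Q_t$ *good* if the translate of (10) holds there for all $g$.

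## 4. The bias

**Lemma 7.** Let $Y\subset\mathbb Z^d$ be finite, let $S=Y+\{0,\dots,t\}^d$, and suppose that $y+Q_t$ is good for every $y\in Y$. Then every $u:X\to\mathbb R$ satisfies
$$t^{-d}\sum_{y\in Y}M_{y+Q_t}(\bar u)\le F(u,S+I)+K\delta(t)\operatorname{Osc}(u,S).$$

*Proof.* By (5) and $\beta<1$, we have $\sum_{b\in Q_t}\pi_{Q_t}(b)\le Kt^{d-\beta}$. Each pair $p$ occurs in at most $t^d$ translates of $Q_t$. Thus (8) gives
$$\sum_ym_{y+Q_t}(\bar u)\le\sum_yH_{y+Q_t}(u)\le t^dF(u,S+I)+Kt^{d-\beta}\operatorname{Osc}(u,S).$$
By (6), these sums are also at most $Kt^d\operatorname{Osc}(u,S)$. A bond lies in at most $Ct^{d-1}$ translates of $\partial Q_t$, so
$$\sum_y\operatorname{TV}(\bar u(y+\cdot))\le Ct^{d-1}\operatorname{Osc}(u,S).$$
Now sum (10) over $y$. $\square$

**Proposition 8.** For every integer $t\ge1$,
$$0\le\phi_t(\xi)-\phi(\xi)\le K\delta(t)|\xi|.$$

*Proof.* By Lemma 4, it suffices to prove the upper bound for $t\ge2$ and $|\xi|=1$. Put $n=t^2$ and $Y=\{-t,\dots,n\}^d$, so that $n^d\le|Y|\le t^{3d}$.

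By Proposition 6 with $N=3d+1$, all the cubes $y+Q_t$, $y\in Y$, are good with probability at least $1-1/t$. Hence some realization in this event satisfies
$$m_{Q_n}(\ell_\xi)\le\frac{M_{Q_n}(\ell_\xi)}{1-1/t}\le n^d\big(\phi_n(\xi)+K/t\big).$$
Fix this realization and a minimizer $u$, which equals $\ell_\xi$ outside $Q_n^\circ$. With $S$ as in Lemma 7, (6) and (7) give
$$\operatorname{Osc}(u,S)\le Kn^d,\qquad F(u,S+I)\le m_{Q_n}(\ell_\xi)+Ktn^{d-1}.$$

For each $z\in\{0,\dots,t\}^d$, the set $Y+z$ contains the support of $\bar u-\ell_\xi$. So $\sum_{y\in Y}(\bar u-\ell_\xi)(y+z)$ does not depend on $z$. Consequently,
$$\frac1{|Y|}\sum_{y\in Y}\bar u(y+\cdot)=\ell_\xi+\text{constant}\quad\text{on }\{0,\dots,t\}^d.$$
Convexity of $M_{Q_t}$, stationarity and Lemma 7 now give
$$\phi_t(\xi)\le\frac1{t^d|Y|}\sum_{y\in Y}M_{y+Q_t}(\bar u)\le\phi_{t^2}(\xi)+K\delta(t).$$
Iterate this inequality, and use $\sum_{k\ge0}\delta(t^{2^k})\le C\delta(t)$. $\square$

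## 5. The cell formula for $L$-models

Let $C_1=C_1(d)$ be a sufficiently large constant.

**Proposition 9.** Let $T\ge2$. With probability at least $1-T^{-N}$, for all $t\in[T,2T]$, all $\nu$ and $A$, and all $C_1L\le l\le t$,
$$|t^{1-d}\mu(A,\nu,l)-\phi(\nu)|\le K\big(\delta(t)+l/t+\tau(l/(2d))\big).$$
For $1\le l<C_1L$, the left side is at most $Kl^{-q}$.

*Proof.* Testing with $\chi_\nu$ and using (7) with $B=\emptyset$ gives $\mu\le Kt^{d-1}$. This proves the last assertion, and lets us assume $l\le t/C_1$.

Consider the pairs $(B,g)$ in which $B\subset[-CT,CT]^d$ is the set of lattice points of a rectangular box of any orientation, and $g$ is the indicator of a half-space. Half-spaces cut a set of $n$ points in at most $(n+1)^{d+1}$ ways. So these pairs give at most $T^C$ distinct problems, each with $M_B(g)\le KT^{d-1}$. By Lemma 5, with probability at least $1-T^{-N}$, all of them satisfy
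$$|m_B(g)-M_B(g)|\le K\sqrt{T^{d-1}\log T}\le Kt^{d-1}\delta(t).\tag{12}$$
We work on this event.

*Lower bound.* Let $u$ be a minimizer for $\mu$. Put
$$B=\{z\in\mathbb Z^d:\operatorname{dist}(z,A^c)>d\},\qquad g=\chi_\nu|_{\mathbb Z^d}.$$
Let $u'$ equal $u$ on the cells of $B^\circ$ and $g$ elsewhere. The first sum in $H_B(u')$ is at most $\mu$. We split the penalty sum into two parts.

* If $d_B(b)\le l/(2d)$, then $u=\chi_\nu$ on $V_b$. Thus $o_b(u')=0$ unless $b$ is within distance $C$ of $\nu^\perp$. There are at most $Clt^{d-2}$ such bonds.
* If $d_B(b)>l/(2d)\ge2L$, then $u'=u$ on $V_b$ and $\pi_B(b)\le L\tau(l/(2d))$. By (4), the oscillations of these bonds sum to at most $K\mu$.

Therefore
$$m_B(g)\le\mu+Kt^{d-1}\big(l/t+\tau(l/(2d))\big).$$

The $i$-th component of $\sum_B\nabla g$ counts, with the sign of $\nu_i$, the lattice lines in direction $e_i$ along which $g$ jumps at a bond of $B$. Up to $O(t^{d-2})$ lines, these are the lines crossing $A\cap\nu^\perp$. The projection of this set onto $e_i^\perp$ has area $|\nu_i|t^{d-1}$. Hence
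$$\sum_B\nabla g=t^{d-1}\nu+O(t^{d-2}).$$
The lower bound follows from (9) and (12).

*Upper bound.* Let $U$ be the box concentric with and parallel to $A$, with height $t/4$ in direction $\nu$ and other sides $t-4l$. Partition $B'=U\cap\mathbb Z^d$ into maximal dyadic lattice cubes, allowing single sites.

The cubes of side $2^k$ lie within distance $C2^k$ of $\partial U$, so together they contain at most $Ct^{d-1}2^k$ sites. Lemma 3, Proposition 8 and $\beta<1$ give
$$M_{B'}(\ell_\nu)\le|B'|\phi(\nu)+Kt^{d-1}\sum_{2^k\le Ct}2^k\delta(2^k)\le\frac{t^d}4\big(\phi(\nu)+K\delta(t)\big).$$
By the coarea formula in (8), some level $|s|\le t/8-2$ satisfies
$$M_{B'}(1_{\{\ell_\nu>s\}})\le t^{d-1}\big(\phi(\nu)+K\delta(t)\big).$$

Translate this problem by a lattice vector within Euclidean distance $\sqrt d$ of $-s\nu$. This gives a pair $(B,g)$ with the same expected minimum. The hyperplane defining $g$ is within $\sqrt d$ of $\nu^\perp$, and the cells of $B$ are at distance greater than $l$ from $A^c$.

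Let $u$ be a $\{0,1\}$-valued minimizer for $m_B(g)$. By the restriction on $s$, the function $g$ jumps at no more than $Clt^{d-2}$ bonds of $A^+\setminus B$. Thus (7) and (12) give
$$F(u,A)\le t^{d-1}\big(\phi(\nu)+K\delta(t)\big)+Klt^{d-2}.$$
Finally, reset $u=\chi_\nu$ wherever $\operatorname{dist}(x,A^c)\le l$. This affects at most $Clt^{d-2}$ cells meeting $A$, and each costs at most $K$ by (M1). $\square$

## 6. Γ-convergence for $L$-models

**Proposition 10.** Let $T\ge2$. With probability at least $1-T^{-N}$, statements (a) and (b) of Theorem 2 hold for all $1/\varepsilon\in[T,2T]$, with $\rho_\varepsilon$ replaced by $K\eta$, where
$$\eta=\varepsilon^{\beta/(1+\beta)}(\log T)^{1/d}.$$

*Proof.* Put $t=\lceil T^{1/(1+\beta)}\rceil$ and $h=C_1Lt$. Then $\delta(t)+\varepsilon h\le K\eta$. We may assume that $\varepsilon h$ is below a small constant depending on $\Omega$. Otherwise we can take $K\eta\ge|\Omega|$, and the zero function proves both statements.

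By Proposition 6 with a larger $N$, all cubes $y+Q_t$ with $\|y\|\le CT$ are good with the required probability. We work on this event and in microscopic units. Put
$$\Omega_\varepsilon=\Omega/\varepsilon,\qquad\Omega^-=\{\operatorname{dist}(\cdot,\Omega_\varepsilon^c)>h\},\qquad\Omega^+=\{\operatorname{dist}(\cdot,\Omega_\varepsilon)<h\},$$
and write $\Phi(v,A)=\int_A\phi(Dv)$. Note that $|\Omega_\varepsilon\setminus\Omega^-|\le Ch\varepsilon^{1-d}$.

*Step 1: stretching.* Every $v\in BV(\Omega^-;[0,1])$ has an associated $v^*\in BV(\Omega^+;[0,1])$ with
$$\Phi(v^*,\Omega^+)\le(1+K\eta)\Phi(v,\Omega^-),\qquad\varepsilon\|v^*-v\|_{L^1(\Omega^-)}\le K\eta\big(\Phi(v,\Omega^-)+\varepsilon^{1-d}\big).\tag{13}$$

To see this, glue the inward directions of the Lipschitz charts of $\Omega$ by a partition of unity, and multiply by a large constant. This gives a field $\zeta\in C_c^\infty$ along which the inward signed distance has derivative at least $3$ almost everywhere near $\partial\Omega$. For small $\varepsilon h$, the map $\Psi(x)=x+h\zeta(\varepsilon x)$ is then a diffeomorphism with $\Psi(\Omega^+)\subset\Omega^-$ and $|D\Psi-\mathrm{Id}|\le C\varepsilon h$.

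Put $v^*=v\circ\Psi$. A change of variables gives the first bound. For the second, integrate $Dv$ along the segments $[x,\Psi(x)]$ outside a boundary layer of width $Ch$, and use $|v^*-v|\le1$ in that layer.

*Step 2: proof of (a).* Let $S'$ be the set of sites $z$ with $\operatorname{dist}(z,\Omega^-)\le h/2$. By (4), $\operatorname{Osc}(u,S')\le KF(u,\Omega_\varepsilon)$. Define
$$v(x)=t^{-d}\int_{x+[0,t]^d}\bar u(\lfloor x'\rfloor)\,dx'.$$
Every point of $\mathbb R^d$ is within $\sqrt d$ of $X$. Together with the usual $L^1$ estimate for mollification, this gives
$$\|v-\tilde u\|_{L^1(\Omega^-)}\le Ct\operatorname{Osc}(u,S').$$

For almost every $x$, the number $t^d\partial_iv(x)$ is a weighted sum of the increments $\nabla_i\bar u(z)$. The weight is the area of the part of the corresponding unit face that lies in $x+[0,t]^d$. Thus, with $y=\lfloor x\rfloor$,
$$\Big|t^dDv(x)-\sum_{z\in y+Q_t}\nabla\bar u(z)\Big|\le\sum_{b\text{ within distance }2\text{ of }y+\partial Q_t}o_b(u).$$
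Apply (9), integrate over $\Omega^-$, and use Lemma 7. We obtain
$$\Phi(v,\Omega^-)\le F(u,\Omega_\varepsilon)+K\delta(t)\operatorname{Osc}(u,S').$$

With (13), these estimates give
$$\Phi(v^*,\Omega_\varepsilon)+\lambda\varepsilon\|v^*-\tilde u\|_{L^1(\Omega_\varepsilon)}\le F(u,\Omega_\varepsilon)+\lambda K\eta\big(F(u,\Omega_\varepsilon)+\varepsilon^{1-d}\big).$$
Since $\tilde u$ is $\{0,1\}$-valued, the left side is the average over $s\in(0,1)$ of the same expression with $1_{\{v^*>s\}}$ in place of $v^*$. Choose a level at which the expression is at most its average, multiply by $\varepsilon^{d-1}$, and rescale.

*Step 3: proof of (b).* Regard $w$ as a function on $\Omega_\varepsilon$, and put $\Phi_0=\Phi(w,\Omega_\varepsilon)$. Obtain $w^*$ from $w|_{\Omega^-}$ by Step 1, and let $W$ be a smooth mollification of $w^*$ at scale $t$.

Let $B$ be the set of sites $z$ with $\operatorname{dist}(z,\Omega_\varepsilon)\le h/2$, and let $Y=B-Q_t$. For $y\in Y$, and for $z$ within distance $1$ of $B$, set
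$$\xi_y=t^{-d}\big(W(y+e_i)-W(y)\big)_{i\le d},\qquad f(z)=t^{-d}\sum_{a\in Q_t}W(z-a).$$
Extend $f$ by zero. On $B$ we have exactly
$$\nabla f=\sum_{y\in Y}1_{y+Q_t}\,\xi_y.$$

On $y+[0,1]^d$, the Hessian of $W$ is bounded by $Ct^{-d-1}$ times the mass of $|Dw^*|$ within distance $Ct$ of $y$. Taylor's formula and Jensen's inequality therefore give
$$\sum_yt^d\phi(\xi_y)\le(1+K/t)\Phi(w^*,\Omega^+).$$
By goodness and Proposition 8,
$$m_{y+Q_t}(\ell_{\xi_y})\le(1+K\delta(t))\,t^d\phi(\xi_y).$$
Lemma 3 now produces $u=f+\sum_y(u_y-\ell_{\xi_y})$ with
$$\sum_{\gamma_p\subset B^\circ}E_p(u)\le(1+K\eta)\Phi_0.$$

By truncation, we may choose the minimizers so that $|u_y-\ell_{\xi_y}|\le Ct|\xi_y|$. Then $\sum_z\max_{V_z}|u-f|\le Kt\Phi_0$. Moreover, $f(z)$ is an average of $w^*$ over a ball of radius $Ct$ about $z$, with density at most $Ct^{-d}$. Hence
$$\|\tilde u-w^*\|_{L^1(\Omega_\varepsilon)}\le Kt\Phi_0.$$
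Truncate $u$ to $[0,1]$. This preserves both the energy bound and the $L^1$ bound.

It remains to count the pairs $p=(z,z+k)$ whose cells meet $\Omega_\varepsilon$ but whose path leaves $B^\circ$. For these, $\|k\|\ge t$ and $z$ is within $C\|k\|$ of $\partial\Omega_\varepsilon$. For each $k$ there are at most $C\|k\|\varepsilon^{1-d}$ such sites $z$. Their total energy is at most $K\tau(t)\varepsilon^{1-d}\le K\eta\varepsilon^{1-d}$.

With (13), we conclude that
$$F(u,\Omega_\varepsilon)+\lambda\varepsilon\|\tilde u-w\|_{L^1(\Omega_\varepsilon)}\le\Phi_0+\lambda K\eta\big(\Phi_0+\varepsilon^{1-d}\big).$$
Choose a level set of $u$ as in Step 2, and rescale. $\square$

## 7. Proofs of Theorems 1 and 2

### Construction of $L$-models

Fix an integer $r\ge2$. In each cube $r(z+I)$, keep the points of $X^r$ if there are between $1$ and $r^{d+1}$ of them. Otherwise replace them by the single point $rz$. Call the resulting set $\hat X^r$, and give it weights by the Voronoi rule of Section 1.

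Shrink space by the factor $1/r$, keep the weights, and group the variables $\omega_i$ into blocks of side $r$. The result is an $L$-model with
$$L\le Cr^{2d+2},\qquad J(k)=1_{\{|k|\le3\sqrt d\}}+J_{lr}\big((|k|-\sqrt d)_+\big).$$
This $J$ does not depend on $r$, and it has the required moment by (A1). We check the three conditions.

* Every unit cube is occupied, so Voronoi neighbours are at distance at most $2\sqrt d$. With the bound on the number of points and the monotonicity of $J_{lr}$, this gives (M1).
* Given two points in adjacent cells, perturb the segment between them so that it avoids all Voronoi faces of dimension at most $d-2$. The Voronoi cells it crosses give a nearest-neighbour chain within bounded distance. This is (M2).
* The Voronoi cell and the neighbours of a point are determined by the points within bounded distance of it. This gives (M3).

### The uniform case

If $X$ is admissible and local, then $\hat X^r=X$ almost surely for a fixed large $r$, on taking $X^r=X$. The i.i.d. bond model is itself an $L$-model.

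Apply Propositions 9 and 10 at all dyadic scales. Let $T_*$ be a sufficiently large constant multiple of the last scale at which one of their events fails, or a constant if none fails. Summing the failure probabilities gives the tail bound for $T_*$. For bounded range we may take $J$ finitely supported, so $\tau(l/(2d))=0$ for large $l$. This proves both theorems in the uniform case.

### The general case

For $T=2^j$, put $r_j=\lceil j^{2/\vartheta}\rceil$. By (A2), for large $j$ we have $X=\hat X^{r_j}$ on $[-T^2,T^2]^d$, except with probability at most
$$CT^{2d}e^{-j^2}\le CT^{-N}.$$
On this event, the Voronoi cells and weights of the two sets agree in $[-T^2/2,T^2/2]^d$.

Let $\phi^{(j)}$ be $r_j^{1-d}$ times the norm of the corresponding $L$-model. Undoing the rescaling changes the errors in Propositions 9 and 10 only by fixed powers of $r_j$. Hence there is $\kappa_1$ such that, with probability at least $1-CT^{-N}$, both theorems hold for $t,1/\varepsilon\in[T,2T]$, with $\phi^{(j)}$ in place of $\phi$ and $\kappa_1$ in place of $\kappa$. Lemma 4 also gives
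$$\phi^{(j)}(\xi)\ge C^{-1}j^{-\kappa_1}|\xi|.$$

For large $j$, the events for $j$ and $j+1$ intersect. On their intersection, apply (1) for both indices with $t=2^{j+1}$ and $l=t^{1/(1+q)}$. This yields the deterministic bound
$$|\phi^{(j)}(\xi)-\phi^{(j+1)}(\xi)|\le Cj^{\kappa_1}2^{-j\sigma}|\xi|,\qquad\sigma=\min\Big\{\beta,\frac q{1+q}\Big\}.$$
Thus $\phi^{(j)}$ converges to a seminorm $\phi$, and
$$|\phi(\xi)-\phi^{(j)}(\xi)|\le Cj^{\kappa_1}2^{-j\sigma}|\xi|\le Cj^{2\kappa_1}2^{-j\sigma}\phi^{(j)}(\xi).$$
For large $j$ this implies $\phi\ge\phi^{(j)}/2$, so $\phi$ is a norm.

Finally, for every $l\ge1$,
$$t^{-\sigma}\le t^{-\beta}+l/t+l^{-q},\qquad\sigma\ge\frac\beta{1+\beta}.$$
We may therefore replace $\phi^{(j)}$ by $\phi$ in both theorems, taking $\kappa=2\kappa_1$. Defining $T_*$ as in the uniform case completes the proofs. $\square$
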